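\documentclass{amsart}

\usepackage{amssymb}
\usepackage{framed}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\sx}{\mathsf x}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Non-reversible Metropolis-Hastings for general targets]{Non-reversible Metropolis-Hastings for general targets, with optimal step size}
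\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-reversible Metropolis-Hastings (NRMH) requires a vorticity that is compatible with the target and the proposal. For Langevin proposals with a skew-symmetric drift, the known construction is Gaussian and needs a step size $h$ of order $1/n$ in dimension $n$. We give explicit acceptance rules for the unmodified Euler-Maruyama proposal that preserve every positive $C^1$ density, for every skew-symmetric matrix and every $h$. They involve no lifting and no compatibility condition.

The rejection rate is $O(h\sqrt n)$ if the log-density has a bounded Hessian, and $O(h^{3/2}\sqrt n)$ if the Hessian is also Lipschitz in Frobenius norm. This permits the step sizes $n^{-1/2}$ and $n^{-1/3}$ of the Metropolis Adjusted Langevin Algorithm, and we prove that no acceptance rule can improve either exponent. For product targets the skew-symmetric drift survives in the scaling limit.
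\end{abstract}

\maketitle

Keywords: Markov chain Monte Carlo; Metropolis-Hastings; non-reversible Markov chains; vorticity; Langevin sampling; optimal scaling

\section{Introduction}

Let $\pi=e^{-U}$ be a probability density on $\R^n$, and write $g=-\nabla U$. For each skew-symmetric matrix $S$, the diffusion
\begin{equation}\label{eq:sde}
dX(t)=(I+S)g(X(t))\,dt+\sqrt2\,dW(t)
\end{equation}
has invariant density $\pi$, and a choice $S\ne0$ can accelerate its convergence \cite{HHS,LNP}. The natural way to turn \eqref{eq:sde} into an exact sampler is to propose an Euler-Maruyama step
\begin{equation}\label{eq:euler}
Y=x+h(I+S)g(x)+\sqrt{2h}\,\zeta,\qquad \zeta\sim N(0,I),
\end{equation}
and then to accept or reject it. For $S=0$ the Metropolis-Hastings (MH) test gives the Metropolis Adjusted Langevin Algorithm (MALA). Its step size scales as $n^{-1/3}$ for smooth product targets \cite{RR}, and as $n^{-1/2}$ if only a bound on the Hessian is available \cite{Chewi}. For $S\neq0$ the MH test still makes the chain reversible; its effect on the scaling limit is studied in \cite{OPS}.

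Bierkens \cite{B} introduced NRMH to avoid this loss. His main theorem allows a vorticity to be added to the numerator of the Hastings ratio, provided that it satisfies a global inequality involving $\pi$. The theorem does not supply such a vorticity. One is constructed in \cite[Theorem 4.2]{B} for Gaussian targets. There the noise in \eqref{eq:euler} is reduced by a factor $\sigma<1$ and the vorticity is damped by a factor at most $\sigma^n$, which stays away from zero only if $h=O(1/n)$. An extension to other targets requires a known Gaussian minorant. Bierkens asks whether these conditions can be weakened, and whether NRMH can compete with optimally tuned MALA.

Later work has gone around the problem. Poncet \cite{Poncet} explicitly leaves open the construction of a vorticity with a high acceptance rate. He and Ma et al.\ \cite{Ma} instead lift the chain, replacing $S$ by $-S$ at each rejection, so that the position has no net vorticity in equilibrium. In fixed dimension, Poncet obtains a rejection rate of order $h$ for \eqref{eq:euler}, and of order $h^{3/2}$ for implicit or Hessian-based proposals. The splitting schemes of \cite{DPZ} keep the sign of $S$ but are biased.

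In this paper the problem is solved for the proposal \eqref{eq:euler} itself. We complete the proposed step to a closed polygon with $k$ vertices, where $\cot(\pi/k)>\|S\|$, and accept according to the smallest of $k$ weights. Theorem~\ref{thm:main} shows that $\pi$ is preserved exactly and that the rejection rate is $O(h^{3/2}\sqrt n)$, for targets that need be neither products nor log-concave. Theorem~\ref{thm:lower} shows that the resulting order of the step size is optimal among all acceptance rules, and that the condition on $k$ is sharp up to the case of equality. We also obtain a scaling limit with the full drift of \eqref{eq:sde} (Theorem~\ref{thm:scaling}) and geometric ergodicity (Proposition~\ref{prop:ergodic}).

Accepting with the minimum of a density over the orbit of a periodic map is an idea of Neklyudov and Welling \cite{NW}. Momenta are rotated in a related way in magnetic Hamiltonian Monte Carlo \cite{TRGT}. Our contribution is a periodic map that produces \eqref{eq:euler} exactly and nearly preserves the density, together with the matching upper and lower bounds.

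Section~\ref{sec:loops} describes the acceptance mechanism in a general state space, and Section~\ref{sec:gain} bounds the variance reduction that it can deliver. The main results are in Section~\ref{sec:euclid}, with the longer proofs in the appendices. Section~\ref{sec:discussion} lists what remains open.

\subsection{Notation}
A prime denotes transposition. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For a symmetric matrix $H$, not necessarily definite, $|u|_H^2=u'Hu$. In the angle $\theta=\pi/k$, and only there, $\pi$ is the number. The constant $C$ may change from line to line.

\section{Metropolis-Hastings along closed loops}\label{sec:loops}

We recall NRMH in Section~\ref{sec:vorticity}, and then describe a mechanism that satisfies its compatibility condition automatically.

\subsection{Acceptance functions and vorticity}\label{sec:vorticity}
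Let $\pi$ be a probability measure on $\cX$, let $Q$ be a proposal kernel, and put $\Lambda(dx,dy)=\pi(dx)Q(x,dy)$. An \emph{acceptance function} $a:\cX^2\to[0,1]$ defines a kernel $P$: propose $y\sim Q(x,\cdot)$, move to $y$ with probability $a(x,y)$, and otherwise stay at $x$. Since
\[
\int(P\varphi-\varphi)\,d\pi=\int(\varphi(y)-\varphi(x))\,a\,d\Lambda,
\]
$\pi$ is invariant if and only if the \emph{accepted flux} $a\Lambda$ has equal marginals. We then call $a$ \emph{valid}. The \emph{rejection rate} is $r=1-\int a\,d\Lambda$.

Suppose $\Lambda$ has a positive density $f$. Call an integrable function $\gamma$ a \emph{compatible vorticity} if
\begin{equation}\label{eq:compatible}
\gamma(x,y)=-\gamma(y,x),\qquad \int\gamma(x,y)\,dy=0,\qquad \gamma(x,y)+f(y,x)\ge0 .
\end{equation}
By \cite[Theorems 2.5 and 4.1]{B}, the NRMH acceptance function $1\wedge\big[(\gamma(x,y)+f(y,x))/f(x,y)\big]$ is then valid.

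\subsection{Loop systems}
\begin{definition}
A \emph{loop system of order $k$} consists of a $\sigma$-finite measure space $(\Omega,\lambda)$, a $\lambda$-preserving map $T$ with $T^k=\mathrm{id}$, a position map $\sx:\Omega\to\cX$, and a probability density $w$ on $\Omega$. We require that $w\,d\lambda=\int\pi(dx)M(x,dz)$ for a kernel $M$ with $M(x,\cdot)$ concentrated on $\{\sx=x\}$.
\end{definition}

From the state $x$, the associated chain draws $z\sim M(x,\cdot)$, proposes $\sx(Tz)$, and accepts with probability
\begin{equation}\label{eq:alpha}
\alpha(z)=\frac{\underline w(z)}{w(z)},\qquad \underline w=\min_{0\le j<k}w\circ T^j .
\end{equation}
The variable $z$ is discarded after each step, so this is a chain on $\cX$. Its acceptance function $a(x,y)$ is the conditional mean of $\alpha$ given $\sx(z)=x$ and $\sx(Tz)=y$. For $k=2$ we recover MH. The first assertion below is in substance \cite[Theorem 1 and Proposition 2]{NW}.

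\begin{proposition}\label{prop:valid}
The acceptance function $a$ of a loop system is valid. If $\Lambda$ has a positive density $f$, then $\gamma(x,y)=(af)(x,y)-(af)(y,x)$ is a compatible vorticity, and NRMH with this $\gamma$ accepts with probability at least $a$.
\end{proposition}

\begin{proof}
The accepted flux is the image of $\underline w\,d\lambda$ under $(\sx,\sx\circ T)$. The measure $\underline w\,d\lambda$ is $T$-invariant, so the two marginals agree. This also gives the second condition in \eqref{eq:compatible}. Finally, $\gamma(x,y)+f(y,x)\ge(af)(x,y)\ge0$ because $a\le1$.
\end{proof}

The vorticity is an integral over loops, but the chain never has to evaluate it.

\subsection{Two observations on finite spaces}
On a finite space loop systems are as general as NRMH. Moreover, a rule that works for all targets must consult a third point if it is to be non-reversible.

\begin{proposition}
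Let $\cX$ be finite.
\begin{itemize}
\item[(i)] Every valid acceptance function arises from a loop system.
\item[(ii)] Fix $Q$. If a rule of the form $a(x,y)=a_{xy}(\pi(x),\pi(y))$ is valid for all positive unnormalized weights $\pi$, then it satisfies detailed balance.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A flux with equal marginals is a sum of weighted directed cycles. Give $\Omega$ one $T$-orbit for each cycle of $a\Lambda$, with $w$ equal to the weight of that cycle. For each pair $(x,y)$ add a two-point orbit lying over $x$ and $y$, with weights $((1-a)\Lambda)(x,y)$ and $0$. Let $\lambda$ be counting measure.

(ii) The net flux $\gamma(x,y)$ depends only on $\pi(x)$ and $\pi(y)$, and $\sum_y\gamma(x,y)=0$. Varying the single weight $\pi(y)$ shows that $\gamma(x,y)$ does not depend on it. By antisymmetry it does not depend on $\pi(x)$ either. Since $|\gamma(x,y)|\le\max(\pi(x),\pi(y))$, it vanishes.
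\end{proof}

\section{The size of the gain from non-reversibility}\label{sec:gain}

Let $P$ be the kernel of a loop system of order $k\ge2$. We compare it with two reversible kernels. One is $\bar P=\frac12(P+P^*)$, with the adjoint taken in $L^2(\pi)$. The other, $K$, uses the same $z$ and $\alpha(z)$ but proposes $\sx(T^jz)$, with $j$ uniform on $\{0,\dots,k-1\}$. Thus $K$ has the same cost as $P$.

Fix $\varphi\in L^2(\pi)$ and $\beta>0$, and put $v_P=\langle\varphi,(\beta+I-P)^{-1}\varphi\rangle$. If $\varphi$ is centered with summable autocovariances, then $2v_P-\|\varphi\|^2$ tends to its asymptotic variance as $\beta\downarrow0$.

\begin{proposition}\label{prop:gain}
We have $\sin^2(\pi/k)\,v_{\bar P}\le v_P\le v_{\bar P}$ and $v_K\le 2v_P$.
\end{proposition}

The inequality $v_P\le v_{\bar P}$ is well known, see e.g.\ \cite{Sun}. The lower bound is a form of the sector condition for chains with bounded cycles \cite{KLO}.

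\begin{proof}
Identify functions on $\cX$ with their compositions with $\sx$, and let $\bar\psi$ be the average of $\psi$ over $T$-orbits. With integrals taken against $\underline w\,d\lambda$,
\begin{gather*}
\langle\psi,(I-P)u\rangle=\int(\psi-\bar\psi)(u-u\circ T),\\
\cE_P(u):=\langle u,(I-P)u\rangle=\tfrac12\int(u-u\circ T)^2,\qquad
\cE_K(\psi):=\langle\psi,(I-K)\psi\rangle=\int(\psi-\bar\psi)^2 .
\end{gather*}
The Poincar\'e inequality on a $k$-cycle gives $2\cE_K\le\cE_P/\sin^2(\pi/k)$. Let $u=(\beta+I-P)^{-1}\varphi$, so that $v_P=\beta\|u\|^2+\cE_P(u)$. By Cauchy-Schwarz,
\[
\langle\varphi,\psi\rangle^2\le v_P\,\big(\beta\|\psi\|^2+2\cE_K(\psi)\big).
\]
The choices $\psi=(\beta+I-K)^{-1}\varphi$ and $\psi=(\beta+I-\bar P)^{-1}\varphi$ give the two lower bounds on $v_P$. Cauchy-Schwarz for the form of $\beta+I-\bar P$ gives $v_P^2=\langle\varphi,u\rangle^2\le v_{\bar P}v_P$.
\end{proof}

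\section{Langevin proposals in Euclidean space}\label{sec:euclid}

We now construct loop systems whose proposal is \eqref{eq:euler}. Throughout, $U\in C^1(\R^n)$ and $\eps=\sqrt{2h}$.

\subsection{General setting}
Take $\Omega=\R^n\times\R^{3n}$ with Lebesgue measure, $\sx(x,v)=x$, and
\[
w=\mu:=e^{-\cH},\qquad \cH(x,v)=U(x)+\tfrac12|v|^2+\text{const}.
\]
For an $n\times3n$ matrix $F$, define the \emph{drift} and the \emph{kick}
\[
\sD_F(x,v)=(x+\eps Fv,\,v),\qquad \sK_F(x,v)=(x,\,v+\eps F'g(x)).
\]
A \emph{word} is a finite composition of drifts and kicks. It preserves Lebesgue measure, and its inverse is again a word. Let $R$ be an orthogonal matrix with $R^k=I$, acting on $v$. For any word $\Phi$, the map
\[
T=\Phi^{-1}R\,\Phi
\]
defines a loop system of order $k$. It remains to choose $R$ and $\Phi$.

\subsection{Completing an Euler-Maruyama step to a polygon}\label{sec:polygon}
Let $k\ge3$, $\theta=\pi/k$ and $\tau=\tan\theta$, and suppose $\|S\|\le\cot\theta$. Then $B=(I+\tau^2S^2)^{1/2}$ is well defined and commutes with $S$. Put
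\[
J=\begin{pmatrix}-\tau S&-B\\ B&\tau S\end{pmatrix},\qquad
R=\begin{pmatrix}I\cos2\theta+J\sin2\theta&0\\0&I\end{pmatrix},\qquad
A=\tfrac12\begin{pmatrix}I-S&-\tau^{-1}B&0\end{pmatrix}.
\]
Since $J'=-J$ and $J^2=-I$, the matrix $R$ is orthogonal and $R^k=I$. Write $v=(v_1,v_2,v_3)$ and $\Pi v=v_1$. Then
\begin{equation}\label{eq:identities}
A(I-R)=\Pi,\qquad \Pi A'=\tfrac12(I+S),\qquad AA'=\kappa^2I,\quad\text{where }\kappa=\frac1{2\sin\theta}.
\end{equation}
The last two identities are direct computations. For the first, note that $A=\frac12\Pi(I+J\cot\theta)$ on $(v_1,v_2)$, and that $(1+i\cot\theta)(1-e^{2i\theta})=2$.

The \emph{basic rule} uses the word $\Phi=\sD_A\sK_A$. Its weights vary around the polygon by terms of order $\eps^2$, which we now cancel without changing the proposal.

Suppose $\|S\|<\cot\theta$, so that $B$ is invertible. Define
\[
E_0=-\frac{B}{2\tau},\qquad E_3=\tfrac12(I-S),\qquad E_2=E_3B^{-1},\qquad E_1=\tau E_2S .
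\]
With signs $(\sigma_0,\sigma_1,\sigma_2)=(1,-1,-1)$, let
\begin{align*}
F_i&=\tfrac12\sigma_i\begin{pmatrix}0&E_i&-E_i\end{pmatrix},& G_i&=\begin{pmatrix}0&E_i&E_i\end{pmatrix}\qquad(i=0,1,2),\\
F_3&=\begin{pmatrix}0&E_0-E_1&0\end{pmatrix},& G_3&=\begin{pmatrix}E_3&0&0\end{pmatrix}.
\end{align*}
We have $G_iF_i'=0$ and $\Pi F_i'=0$ for each $i$. Hence the word $\sC_i=\sK_{-F_i}\sD_{-G_i}\sK_{F_i}\sD_{G_i}$ acts as
\[
\sC_i(x,v)=\big(x,\ v+\eps F_i'[g(x+\eps G_iv)-g(x)]\big).
\]
It changes neither $x$ nor $v_1$, and it is inverted by changing the sign of $F_i$. The \emph{corrected rule} uses the word $\Phi=\sD_A\sC_3\sC_2\sC_1\sC_0\sK_A$.

For either rule, let $(c,v)=\Phi(x,p)$ with $p\sim N(0,I)$. The position of $T^j(x,p)$ is $x_j=c-\eps AR^jv$, so the points $x_j$ form a polygon with center $c$. By \eqref{eq:identities},
\begin{equation}\label{eq:iseuler}
x_1-x=\eps A(I-R)v=\eps v_1=\sqrt{2h}\,p_1+h(I+S)g(x).
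\end{equation}
This is exactly \eqref{eq:euler}. The next lemma explains the choice of $F_i$ and $G_i$.

\begin{lemma}\label{lem:cancel}
If $U\in C^3$, the corrected rule satisfies $\cH\circ T=\cH+O(\eps^3)$ locally uniformly.
\end{lemma}

\begin{proof}
Fix $(c,v)$, and write $g=g(c)$ and $H=\nabla g(c)$. Then $\Phi^{-1}(c,v)=(c-\eps Av,\,p)$, where
\[
p=v-\eps A'g+\eps^2A'HAv-\eps^2\sum_iF_i'HG_iv+O(\eps^3).
\]
Also $U(c-\eps Av)=U(c)+\eps\, g'Av-\frac12\eps^2|Av|_H^2+O(\eps^3)$. Therefore
\[
\cH(\Phi^{-1}(c,v))=\cH(c,v)+\tfrac12\eps^2\Big(|A'g|^2+|Av|_H^2-2\sum_i(F_iv)'HG_iv\Big)+O(\eps^3).
\]
It suffices to show that the bracket is unchanged when $v$ is replaced by $Rv$. We have $Av=E_3v_1+E_0v_2$, and $2(F_iv)'HG_iv=\sigma_i(|E_iv_2|_H^2-|E_iv_3|_H^2)$ for $i\le2$. Substituting,
\[
|Av|_H^2-2\sum_i(F_iv)'HG_iv=|E_3v_1+E_1v_2|_H^2+|E_2v_2|_H^2+\sum_{i\le2}\sigma_i|E_iv_3|_H^2 .
\]
The last sum is invariant because $R$ fixes $v_3$. The vector $E_3v_1+E_1v_2=E_2(Bv_1+\tau Sv_2)$ is obtained from $E_2v_2$ by replacing $(v_1,v_2)$ with $J(v_1,v_2)$. So $R$ rotates these two vectors into each other through the angle $2\theta$, which preserves the sum of their squares in the form $|\cdot|_H^2$.
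\end{proof}

We can now state the main result. The bounds (i) and (ii) are proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Let $\pi=e^{-U}$ with $U\in C^1(\R^n)$, let $S$ be skew-symmetric, and let $h>0$. Choose $k\ge3$ with $\|S\|\le\cot(\pi/k)$, the inequality being strict for the corrected rule. Then both rules have the proposal \eqref{eq:euler} and leave $\pi$ invariant.
\begin{itemize}
\item[(i)] If $U\in C^2$ and $\|\nabla^2U\|\le L$, the basic rule has rejection rate
\[
r\le\frac{k}{2\sin^2(\pi/k)}\,Lh\sqrt n\le\frac{k^3}8\,Lh\sqrt n .
\]
\item[(ii)] If moreover $U\in C^3$ and $\|\nabla^2U(x)-\nabla^2U(y)\|_F\le L^{3/2}|x-y|$ for all $x,y$, the corrected rule has rejection rate
\[
r\le C\,(Lh)^{3/2}\sqrt n .
\]
Here $C$ depends only on $k$ and on an upper bound for $\|B^{-1}\|=(1-\tau^2\|S\|^2)^{-1/2}$.
\end{itemize}
In each case there is a compatible vorticity for \eqref{eq:euler} with which NRMH obeys the same bound.
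\end{theorem}

The assertions other than (i) and (ii) follow from \eqref{eq:iseuler} and Proposition~\ref{prop:valid}. The algorithm is summarized in Figure~\ref{fig:algorithm}.

\begin{figure}[ht]
\begin{framed}
\raggedright
\emph{Input:} $U$ up to a constant, $g=-\nabla U$, a skew-symmetric $S$, and $h>0$.

\emph{Preparation:} choose $k\geq3$ with $\cot(\pi/k)>\|S\|$, and form $R$ and $\Phi$ as in Section~\ref{sec:polygon}.

\emph{One step from $x$:}
\begin{enumerate}
\item Draw $p\sim N(0,I_{3n})$. Put $z_0=(x,p)$ and $(c,v)=\Phi(z_0)$.
\item Compute $z_j=\Phi^{-1}(c,R^jv)$ for $j=1,\dots,k-1$.
\item With probability $\min_{0\le j<k}\exp(\cH(z_0)-\cH(z_j))$, move to the position of $z_1$. Otherwise stay at $x$.
\end{enumerate}
\emph{Cost:} $k$ evaluations of $U$, and $k$ (basic rule) or $5k$ (corrected rule) evaluations of $g$.
\end{framed}
\caption{Exact adjustment of the non-reversible Euler-Maruyama proposal.}
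\label{fig:algorithm}
\end{figure}

\begin{remark}
The hypothesis in (ii) is the one used by Chen, Gatmiry and Jiang \cite{CGJ}. It holds with $L$ independent of $n$ for Gaussian targets with bounded precision matrix, and for products whose log-density has bounded second and third derivatives. Under this hypothesis, \cite{CGJ} controls the acceptance probability of MALA at step size $n^{-3/7}$. Their estimate holds with high probability and yields a mixing time, whereas ours concerns the mean.
\end{remark}

\subsection{Optimality}
Parts (a) and (b) of the next theorem apply to every valid acceptance function, however much information about $\pi$ it uses. In particular they apply to NRMH with any vorticity. The target in (b) is modeled on the example for MALA in \cite{Chewi}.

\begin{theorem}\label{thm:lower}
Let $n$ be even and $S=bJ_0$, where $b\ge0$ and $J_0$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. There are constants $C,h_0>0$, depending only on $b$ (and on $k$ in (c)), such that the following holds for $h\le h_0$ and every valid acceptance function for \eqref{eq:euler}.
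\begin{itemize}
\item[(a)] If $\pi=N(0,I)$, then
\[
1-r\le \frac{C}{nh^3}\qquad\text{and}\qquad r\log(e/r)\ge \frac{1-r}{C}\,h^{3/2}\sqrt n .
\]
\item[(b)] If $U(x)=\frac12|x|^2-h\sum_i\cos(x_i/\sqrt h)+\mathrm{const}$, so that $0\preceq\nabla^2U\preceq2I$, then $1-r\le C/(nh^2)$.
\item[(c)] If $\pi=N(0,I)$ and the acceptance function comes from a loop system of order $k\geq2$ with $\cot(\pi/k)<b$, then $1-r\le C/(nh)$.
\end{itemize}
\end{theorem}

Thus the step sizes $n^{-1/3}$ and $n^{-1/2}$ allowed by Theorem~\ref{thm:main} cannot be improved. The bound in (ii) is itself optimal up to a logarithm. A loop that is too short brings the step size back to $1/n$.

\begin{proof}
Let $(X,Y)\sim\Lambda$ and $a=a(X,Y)$. Suppose that $\Delta=\Delta(X,Y)$ has mean $\delta>0$ and that $\E[a\Delta]\le0$. Then $\delta\,\E a\le\E[a(\delta-\Delta)]\le(\E a\cdot\Var\Delta)^{1/2}$, so
\begin{equation}\label{eq:cheb}
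1-r\le\Var\Delta/\delta^2 .
\end{equation}
In each case below, $\Delta$ is a sum of $n/2$ independent terms, one for each block of $J_0$.

(a) Take $\Delta=|Y|^2-|X|^2$. Validity gives $\E[a\Delta]=0$. We have $\delta=nh^2(1+b^2)$. Each block contributes a quadratic polynomial in standard normal variables with coefficients $O(\sqrt h)$, so $\Var\Delta\le Cnh$. Now \eqref{eq:cheb} gives the first bound.

For the second, use H\"older's inequality and the hypercontractive bound $\|\cdot\|_q\le(q-1)\|\cdot\|_2$, valid for $q\ge2$ and Gaussian polynomials of degree two \cite[Chapter 5]{Janson}:
\[
(1-r)\delta=\E[(1-a)(\Delta-\delta)]\le r^{1-1/q}(q-1)\sqrt{\Var\Delta}.
\]
Then take $q=2+\log(1/r)$.

(b) Take $\Delta=\sum_{i\text{ odd}}\big(\cos(X_i/\sqrt h)-\cos(Y_i/\sqrt h)\big)$, so that $\E[a\Delta]=0$ and $\Var\Delta\le2n$. Put $u_i=X_i/\sqrt h$ and $\phi=(1-h)u_1-hbu_2$. Then
\[
Y_1/\sqrt h=\phi-h(\sin u_1+b\sin u_2)+\sqrt2\,\zeta_1 .
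\]
The density of $(X_1,X_2)$ relative to $N(0,I_2)$ is $1+h(\cos u_1+\cos u_2)+O(h^2)$, uniformly. Write $\E_0$ for expectation under $N(0,I_2)$. A linear combination $u$ of $u_1,u_2$ has $\E_0\cos u=e^{-\Var(u)/2}$, which is $O(h^2)$ when its variance is of order $1/h$. Expanding in $h$ and discarding such terms,
\begin{align*}
\E\cos u_1&=\tfrac12h+O(h^2),\\
\E\cos(Y_1/\sqrt h)&=e^{-1}h\,\E_0[\cos u_1\cos\phi+\sin u_1\sin\phi]+O(h^2)=e^{-1}h+O(h^2).
\end{align*}
The last step uses that $\phi-u_1$ has variance $h(1+b^2)$ under $N(0,I_2)$. Since $\frac12>e^{-1}$, we get $\delta\ge nh/C$ for small $h$, and \eqref{eq:cheb} applies.

(c) Every closed polygon $x_0,\dots,x_k=x_0$ satisfies the classical isoperimetric inequality
\[
\Big|\sum_j(x_{j+1}-x_j)'J_0x_j\Big|\le\tfrac12\cot\theta\sum_j|x_{j+1}-x_j|^2 .
\]
Indeed, regard $J_0$ as multiplication by $i$ and take the discrete Fourier transform. The $l$-th mode enters the two sums with coefficients $\pm\sin 2l\theta$ and $4\sin^2l\theta$, and $|\cot l\theta|\le\cot\theta$ for $0<l<k$.

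Take $\Delta=-(Y-X)'J_0X-\frac12\cot\theta\,|Y-X|^2$. Averaging over the $T$-invariant measure $\underline w\,d\lambda$ gives $\E[a\Delta]\le0$. Here $\delta=nh(b-\cot\theta+O(h))$ and $\Var\Delta\le Cnh$, so \eqref{eq:cheb} applies again.
\end{proof}

\subsection{Scaling limit and comparison with MALA}
The barrier $n^{-1/3}$ belongs to the proposal \eqref{eq:euler}, and other words pass it. For each odd $\nu\ge3$ there is a word, built from drifts and kicks with scalar multiples of $A$, that approximates the time-$\eps$ flow of
\begin{equation}\label{eq:ode}
\dot x=Av,\qquad \dot v=A'g(x)
\end{equation}
with error $O(\eps^\nu)$, and whose length depends only on $\nu$ \cite{Yoshida}. We call it an \emph{integrator word of degree $\nu$}. The next theorem is proved in Appendix~\ref{app:scaling}.

\begin{theorem}\label{thm:scaling}
Let $\pi_0=e^{-U_0}$ be a density on $\R^d$ with finite moments of all orders, where $U_0$ is smooth and its derivatives of each order $\ge2$ are bounded. Let $\pi=\pi_0^{\otimes m}$ and $S=\diag(S_0,\dots,S_0)$, with $\|S_0\|<\cot(\pi/k)$. Use either the corrected rule, with $\nu=3$, or an integrator word of degree $\nu$. Then $r\le C(mh^\nu)^{1/2}$ for $h\le\frac12$, with $C$ independent of $m$ and $h$.

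Let $h\to0$ and $m=m(h)$, with $mh^\nu$ bounded and $\limsup r<1$. Start the chain from $\pi$, place its $l$-th state at time $l(1-r)h$, and interpolate linearly. Then the first block converges weakly to the stationary solution of \eqref{eq:sde} for $\pi_0$ and $S_0$.
\end{theorem}

\begin{remark}
The case $m=1$ covers non-product targets in fixed dimension. For $m\to\infty$, the theorem applies with $h=\ell n^{-1/\nu}$ and any sufficiently small $\ell>0$. With $\nu=5$, one unit of diffusion time therefore costs $O(n^{1/5})$ evaluations, against order $n^{1/3}$ for optimally tuned MALA. In terms of dimension, this answers the question in \cite{B} about competing with MALA. The improved exponent is due to the integrator, and reversible samplers achieve it too \cite{DSZ}. The point here is that the drift $Sg$ is retained.
\end{remark}

\subsection{Geometric ergodicity}
Geometric ergodicity and the central limit theorem for NRMH in continuous spaces are also raised in \cite{B}. For the basic rule we have the following result, proved in Appendix~\ref{app:ergodic}.

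\begin{proposition}\label{prop:ergodic}
Suppose $U\in C^2$, $L_0I\preceq\nabla^2U\preceq LI$ with $L_0>0$, and $Lh\le\frac12\sin^2(\pi/k)$. Then the basic rule is geometrically ergodic. The central limit theorem holds for every $\varphi$ with $\varphi^2\le C(1+U-\min U)$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

The Euler-Maruyama discretization of \eqref{eq:sde} can be adjusted exactly, on the original state space, at the same order of step size as MALA. Each step uses only finitely many evaluations of $U$ and $\nabla U$.

The price is a polygon with about $k\approx3.14\,\|S\|$ vertices when $\|S\|$ is large. We have not optimized the dependence of our constants on $k$, and we have not tested the rules numerically. Nor do we prove a mixing time bound at step size $n^{-1/3}$.

One might hope that the non-reversibility itself saves an unbounded factor in cost. For loop systems in which the whole loop is evaluated, this is false: by Proposition~\ref{prop:gain}, the reversible kernel $K$ built from the same evaluations is within a factor two. It remains open whether an acceptance rule for \eqref{eq:euler} can reach step size $n^{-1/3}$ with a number of evaluations independent of $S$. By Theorem~\ref{thm:lower}(c), it could not be a loop system of bounded order.

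\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Expectations are taken under $\mu$, and $H=\nabla g$. For a word $\Theta$, let $\Theta_s$ be the same word with $\eps$ replaced by $s$. Its \emph{velocity field} is $V_s=(\partial_s\Theta_s)\circ\Theta_s^{-1}$. Since words preserve volume, $V_s$ is divergence free whenever it is $C^1$.

\begin{lemma}\label{lem:path}
The map $\Psi=TR^{-1}$ is a word. If $U\in C^2$ and $V_s$ is the velocity field of either $\Phi$ or $\Psi$, then
\[
r\le\frac k2\int_0^\eps\E|V_s\cdot\nabla\cH|\,ds .
\]
\end{lemma}

\begin{proof}
We have $R\sD_FR^{-1}=\sD_{FR'}$ and $R\sK_FR^{-1}=\sK_{FR'}$, so $\Psi=\Phi^{-1}(R\Phi R^{-1})$ is a word. For any word $\Theta$, differentiating $\mu\circ\Theta_s$ in $s$ and changing variables gives
\[
\|\mu\circ\Theta-\mu\|_{L^1}\le\int_0^\eps\E|V_s\cdot\nabla\cH|\,ds .
\]
Changing variables by $\Phi$ and using $\mu\circ R=\mu$,
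\[
r=\int\Big(\mu-\min_j\mu\circ\Phi^{-1}R^j\Big)\le\sum_{j=0}^{k-1}\int(\mu-\mu\circ\Phi^{-1}R^j)_+=\frac k2\|\mu\circ\Phi-\mu\|_{L^1}.
\]
Similarly,
\[
r=\int\Big(\mu-\min_j\mu\circ T^j\Big)\le\sum_{j=0}^{k-2}\int(\mu\circ T^j-\mu\circ T^{j+1})_+=\frac{k-1}2\|\mu\circ\Psi-\mu\|_{L^1}.\qedhere
\]
\end{proof}

The next lemma rests on the standard identity for the second moment of a divergence.

\begin{lemma}\label{lem:div}
Suppose $U\in C^2$ and $\|\nabla^2U\|\le L$. Then $\E|g|^2\le Ln$. Moreover, every divergence-free $C^1$ field $Z=(Z_x,Z_v)$ on $\Omega$ satisfies
\[
\|Z\cdot\nabla\cH\|_{L^2(\mu)}\le\big(L\,\E|Z_x|^2+\E\|\partial_xZ_x\|_F^2\big)^{1/2}+\big(\E|Z_v|^2+\E\|\partial_vZ_v\|_F^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a smooth compactly supported field $u$ on $\R^n$, integrating by parts twice under $\pi$ gives
\[
\E(u\cdot\nabla U-\dv u)^2=\E[u'\nabla^2U\,u]+\E\tr\big((\nabla u)^2\big)\le L\,\E|u|^2+\E\|\nabla u\|_F^2 .
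\]
Mollification, cutoffs and Fatou's lemma extend the inequality to all $C^1$ fields. Constant fields give $\E|g|^2\le Ln$. Finally,
\[
Z\cdot\nabla\cH=(Z_x\cdot\nabla U-\dv_xZ_x)+(Z_v\cdot v-\dv_vZ_v).
\]
Apply the inequality to the first bracket with $v$ fixed, and its Gaussian case to the second with $x$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The first bound equals $k\eps^2\kappa^2L\sqrt n$, so we may assume $\eps\kappa\sqrt L\le1$. Put $\xi=x-sAv$. The velocity field of $\sD_A\sK_A$ is $V_s=(Av,A'g(x))+Z$, where
\[
Z_x=s\kappa^2g(\xi),\qquad Z_v=A'(g(\xi)-g(x)).
\]
The field $(Av,A'g(x))$ is orthogonal to $\nabla\cH$, and $\dv Z=0$ because $AA'=\kappa^2I$. Since $\E|Av|^2=\kappa^2n$, we have
\[
\E|g(\xi)|^2\le\big(\sqrt{Ln}+Ls\kappa\sqrt n\big)^2\le4Ln .
\]
Each of $\E|Z_v|^2$, $\E\|\partial_xZ_x\|_F^2$ and $\E\|\partial_vZ_v\|_F^2$ is at most $s^2\kappa^4L^2n$. Lemma~\ref{lem:div} therefore gives
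\[
\E|V_s\cdot\nabla\cH|\le(\sqrt5+\sqrt2)\,s\kappa^2L\sqrt n\le4s\kappa^2L\sqrt n ,
\]
and Lemma~\ref{lem:path} gives the first bound. The second follows from $\sin\theta\ge2/k$.
\end{proof}

For part (ii) we show that, for any word, a pointwise energy error of third order implies a bound with the optimal power of $n$.

\begin{lemma}\label{lem:word}
Suppose $U\in C^3$, $\|H\|\le1$ and $\|H(x)-H(y)\|_F\le|x-y|$. Let $\Theta$ be a word such that $\cH\circ\Theta_s=\cH+O(s^3)$ pointwise as $s\to0$. Then its velocity field satisfies
\[
\|V_s\cdot\nabla\cH\|_{L^2(\mu)}\le Cs^2\sqrt n\qquad(0\le s\le1),
\]
where $C$ depends only on the length of $\Theta$ and on a bound for the norms of its matrices.
\end{lemma}

\begin{proof}
Put $\rho=\sqrt n+|v|+|g(x)|$, so that $\E\rho^2\le Cn$. Let $\partial_uH$ be the derivative of $H$ in the direction $u$. Then $\|\partial_uH\|_F\le|u|$, and by symmetry of third derivatives $\partial_uH$ is the Jacobian of $x\mapsto H(x)u$.

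\emph{Step 1: intermediate points.}
Write $\Theta_s=\psi_N\circ\dots\circ\psi_1$, and let $M_l$ be the matrix of $\psi_l$. Put $(\xi_l,\eta_l)=\psi_{l+1}^{-1}\circ\dots\circ\psi_N^{-1}(x,v)$. The Jacobian of $\psi_l$ is $I+sN_l$, and its derivative in $s$ is $X_l$, where
\begin{align*}
N_l&=\begin{pmatrix}0&M_l\\0&0\end{pmatrix},&X_l&=(M_l\eta_l,\,0)&&\text{for a drift},\\
N_l&=\begin{pmatrix}0&0\\M_l'H(\xi_l)&0\end{pmatrix},&X_l&=(0,\,M_l'g(\xi_l))&&\text{for a kick}.
\end{align*}
Let $(\xi,\eta)=(\xi_l,\eta_l)$. Let $-E$ and $-F$ be the sums of the matrices of the drifts and of the kicks, respectively, with index greater than $l$. Induction along the word gives
\begin{equation}\label{eq:points}
\begin{gathered}
|\eta|+|g(\xi)|\le C\rho,\qquad|\xi-x|+|\eta-v|\le Cs\rho,\\
|\xi-x-sEv|+|\eta-v-sF'g(x)|\le Cs^2\rho .
\end{gathered}
\end{equation}
The Jacobian of $(\xi,\eta)$ is a product of factors $I-sN_i$. Its diagonal blocks contain even numbers of the $N_i$, and its off-diagonal blocks odd numbers. Using also $\|H(\xi_i)-H(x)\|_F\le Cs\rho$, we get
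\begin{equation}\label{eq:jacobians}
\begin{gathered}
\|\partial_x\xi-I\|+\|\partial_v\eta-I\|\le Cs^2,\qquad\|\partial_v\xi-sE\|\le Cs^3,\\
\|\partial_x\eta-sF'H(x)\|_F\le Cs^2\rho .
\end{gathered}
\end{equation}

\emph{Step 2: expansion of the velocity field.}
By the chain rule, $V_s=\sum_l(I+sN_N)\cdots(I+sN_{l+1})X_l$. Multiply out, and sort the terms by their explicit power $s^q$. Each term is $s^q$ times a product of constant matrices and matrices $H(\xi_i)$, applied to some $\eta_l$ or $g(\xi_l)$.

A term with $q\ge2$ has size at most $Cs^2\rho$, and so has the Frobenius norm of its Jacobian. Indeed, differentiating a factor $H(\xi_i)$ produces $\partial_uH$ with $|u|\le C\rho$, and differentiating the final vector produces a bounded matrix of rank $O(n)$.

From each term with $q\le1$ subtract its Taylor polynomial of degree one in $s$. This gives $V_s=V^0+sV^1+Z$, with $C^1$ fields $V^0$ and $V^1$ that do not depend on $s$. Up to constant matrices on the left, the terms with $q\le1$ contribute the following remainders, in which $M$ is a constant matrix:
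\begin{align*}
\text{to }Z_x:&\quad \eta-v-sF'g(x)\quad\text{and}\quad s\big(g(\xi)-g(x)\big),\\
\text{to }Z_v:&\quad g(\xi)-g(x)-sH(x)Ev\quad\text{and}\quad s\big(H(\xi)M\eta-H(x)Mv\big).
\end{align*}
The $x$-derivatives of the first two are $\partial_x\eta-sF'H(x)$ and $s(H(\xi)-H(x))+sH(\xi)(\partial_x\xi-I)$. The $v$-derivatives of the last two are
\begin{gather*}
s(H(\xi)-H(x))E+H(\xi)(\partial_v\xi-sE),\\
s(\partial_{M\eta}H)(\xi)\,\partial_v\xi+s(H(\xi)-H(x))M+sH(\xi)M(\partial_v\eta-I).
\end{gather*}
Hence \eqref{eq:points} and \eqref{eq:jacobians} yield
\begin{equation}\label{eq:three}
|Z_x|+\|\partial_xZ_x\|_F+\|\partial_vZ_v\|_F\le Cs^2\rho .
\end{equation}

\emph{Step 3: the size of $Z_v$.}
Put $\xi^t=x+t(\xi-x)$. Up to errors bounded by $Cs^2\rho$, the two remainders in $Z_v$ equal
\[
s\int_0^1\big(H(\xi^t)-H(x)\big)Ev\,dt\qquad\text{and}\qquad s\big(H(\xi^1)-H(x)\big)Mv .
\]
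In particular $|Z_v|\le Cs^2\rho^2$. This is too large by a factor $\sqrt n$, which we recover by averaging over $v$. Let $\E_v$ denote expectation over $v$ with $x$ fixed. For a unit vector $u$, Gaussian integration by parts gives
\[
\big|\E_v\big[u'(H(\xi^t)-H(x))Ev\big]\big|=\big|\E_v\tr\big(E'\,\partial_uH(\xi^t)\,\partial_v\xi^t\big)\big|\le C\,\E_v\|\partial_v\xi\|_F\le Cs\sqrt n ,
\]
and the same holds with $M$ in place of $E$. Thus $|\E_vZ_v|\le Cs^2\E_v\rho$. By the Gaussian Poincar\'e inequality and \eqref{eq:three},
\begin{equation}\label{eq:four}
\E|Z_v|^2\le\E|\E_vZ_v|^2+\E\|\partial_vZ_v\|_F^2\le Cs^4n .
\end{equation}

\emph{Step 4: conclusion.}
We have shown that $Z$ and $\dv Z$ are $O(s^2)$ locally uniformly. Since $\dv V_s=0$ for all $s$, it follows that $\dv V^0=\dv V^1=0$, and so $\dv Z=0$. Next,
\[
\cH(\Theta_sz)-\cH(z)=\int_0^s\big(V^0\cdot\nabla\cH+t\,V^1\cdot\nabla\cH\big)(\Theta_tz)\,dt+O(s^3).
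\]
The hypothesis forces first $V^0\cdot\nabla\cH\equiv0$ and then $V^1\cdot\nabla\cH\equiv0$. Therefore $V_s\cdot\nabla\cH=Z\cdot\nabla\cH$. Now apply Lemma~\ref{lem:div} with \eqref{eq:three} and \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The substitution $x\mapsto\sqrt L\,x$ replaces $h$ by $Lh$ and $L$ by $1$, so assume $L=1$. We may also assume $\eps\le1$, since $r\le1$. The word $\Psi=TR^{-1}$ has a fixed length, and its matrices are bounded in terms of $k$ and $\|B^{-1}\|$. By Lemma~\ref{lem:cancel}, $\cH\circ\Psi_s=\cH+O(s^3)$. Lemmas~\ref{lem:path} and~\ref{lem:word} give $r\le C\eps^3\sqrt n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:scaling}}\label{app:scaling}

All maps act separately on the $m$ blocks. For one block, with variables $(x,p)$ and energy $\cH_0$, let $O(\eps^j)$ denote a quantity bounded for $|\eps|\le1$ by $|\eps|^j$ times a fixed polynomial in $|x|+|p|$. Words are smooth in $(\eps,x,p)$ with polynomially bounded derivatives, so Taylor remainders are of this form. The proposal $y$ and the energy satisfy
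\begin{equation}\label{eq:block}
y=x+\eps p_1+h(I+S_0)g(x)+O(\eps^3),\qquad \cH_0\circ T=\cH_0+O(\eps^\nu).
\end{equation}
For the corrected rule this is \eqref{eq:iseuler} and Lemma~\ref{lem:cancel}. For an integrator word, use that the flow of \eqref{eq:ode} conserves $\cH_0$. Following that flow, rotating, and following it back gives the position $x+\eps A(I-R)p+\eps^2A(I-R)A'g(x)+O(\eps^3)$, and \eqref{eq:identities} applies.

\emph{Rejection rate.}
For the word $\Psi$, the function $V_s\cdot\nabla\cH$ is a sum of $m$ independent terms, each $O(s^{\nu-1})$ by \eqref{eq:block}. They are centered because $V_s$ is divergence free. Lemma~\ref{lem:path} gives $r\le C\eps^\nu\sqrt m$.

\emph{Concentration of the acceptance probability.}
Let $\Delta^i\in\R^k$ have entries $\cH_0-\cH_0\circ T^j$, evaluated at block $i$. Then $\alpha=\psi(\sum_i\Delta^i)$, where $\psi(u)=1\wedge\min_je^{u_j}$ is bounded and Lipschitz. Put $\alpha^*=\psi(\sum_{i\ge2}\Delta^i)$, so that $\alpha-\alpha^*=O(\eps^3)$. Let $X=(x^1,\dots,x^m)$ be the current state. We claim that
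\begin{equation}\label{eq:concentration}
\E[\alpha^*\mid X]-(1-r)\to0\quad\text{in }L^2 .
\end{equation}
Write $\Delta^i=\eps^\nu\chi(x^i,p^i)+O(\eps^{\nu+1})$. The quantity $\Delta^i$ is unchanged under $(\eps,p)\mapsto(-\eps,-p)$, and $\nu$ is odd, so $\chi$ is odd in $p$. Since $m\eps^{2\nu+2}\to0$,
\[
\sum_{i\ge2}\Delta^i=b_h+\Sigma+o_{L^2}(1),\qquad\Sigma=\eps^\nu\sum_{i\ge2}\chi(x^i,p^i),
\]
with $b_h$ deterministic. Let $\tilde\Sigma$ be the same sum with an independent copy of $p$ and the same $X$. It is uncorrelated with $\Sigma$, because $\chi$ is odd.

Along any subsequence on which $m\eps^{2\nu}$ converges, the central limit theorem shows that $(\Sigma,\tilde\Sigma)$ converges to a pair of independent, possibly degenerate, Gaussian vectors. The functions $\psi(b_h+\cdot)$ are uniformly bounded and Lipschitz. Hence the covariance of $\psi(b_h+\Sigma)$ and $\psi(b_h+\tilde\Sigma)$ tends to zero. This covariance is the variance of $\E[\psi(b_h+\Sigma)\mid X]$, which proves \eqref{eq:concentration}.

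\emph{Convergence.}
Let $\mathcal L$ be the generator of \eqref{eq:sde} for $\pi_0$ and $S_0$. Let $\varphi$ be a coordinate function of the first block, or a function in $C_c^\infty(\R^d)$. Given $X$, the variable $\alpha^*$ is independent of the first block's proposal. So \eqref{eq:block} gives
\begin{equation}\label{eq:generator}
\E\big[\alpha\,(\varphi(y^1)-\varphi(x^1))\mid X\big]=h\,\E[\alpha^*\mid X]\,\mathcal L\varphi(x^1)+O(\eps^3).
\end{equation}
In particular, the conditional mean of a step of the first block has $L^4$ norm $O(h)$, while the step itself has $L^4$ norm $O(\sqrt h)$. By stationarity and Burkholder's inequality, the displacement over $j$ steps has fourth moment at most $C(jh)^2$ when $jh$ is bounded. The interpolated processes are therefore tight.

By \eqref{eq:concentration}, the left side of \eqref{eq:generator} divided by $(1-r)h$ differs from $\mathcal L\varphi(x^1)$ by $o(1)$ in $L^1$. By stationarity, these errors have a vanishing sum over any bounded time interval. Every limit point thus solves the martingale problem for $\mathcal L$ with initial law $\pi_0$. This problem is well posed because the drift is Lipschitz. \qed

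\section{Proof of Proposition~\ref{prop:ergodic}}\label{app:ergodic}

Put $t=\eps^2\kappa^2$, so that $tL\le\frac14$. The center of the polygon is $c=x+tg(x)+\sqrt t\,\tilde\zeta$, where $\tilde\zeta=Ap/\kappa\sim N(0,I)$. Using $\eps AR^jv=c-x_j$,
\[
\cH(T^j(x,p))=U(x_j)+\tfrac12|v|^2-(c-x_j)'g(x_j)+\tfrac12t|g(x_j)|^2+\text{const}.
\]
With $u=g(x_j)-g(x)$, subtracting the case $j=0$ gives
\[
\cH(T^j(x,p))-\cH(x,p)=\big[U(x_j)-U(x)+(x-x_j)'\nabla U(x_j)\big]-\sqrt t\,\tilde\zeta'u+\tfrac12t|u|^2 .
\]
Since $U$ is convex with $L$-Lipschitz gradient, the bracket is at most $-|u|^2/(2L)$. Maximizing over $u$ bounds the right side by $tL|\tilde\zeta|^2/(2-2tL)\le|\tilde\zeta|^2/6$. Hence $\alpha\ge\exp(-|\tilde\zeta|^2/6)$ for every $x$.

It follows that $a(x,y)$ is bounded below on compact subsets of $\R^n\times\R^n$. So the chain is irreducible and aperiodic, and compact sets are small. It also follows that $\E[\alpha\mid x]\ge(3/4)^{n/2}$.

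Next, $\|I+S\|^2\le1/\sin^2\theta$, so $Lh\|I+S\|^2\le\frac12$ and $Lh\le\frac12$. The proposal \eqref{eq:euler} therefore satisfies
\[
U(Y)-U(x)\le-g(x)'(Y-x)+\tfrac L2|Y-x|^2\le-\tfrac14h|g(x)|^2+3|\zeta|^2 .
\]
Strong convexity gives $|g|^2\ge2L_0(U-\min U)$. The function $\mathcal V=1+U-\min U$ has compact sublevel sets, and we obtain
\[
P\mathcal V\le\mathcal V-\tfrac12hL_0(3/4)^{n/2}(\mathcal V-1)+3n .
\]
For an irreducible aperiodic chain whose compact sets are small, this drift condition implies geometric ergodicity, and the central limit theorem for all $\varphi$ with $\varphi^2\le C\mathcal V$ \cite[Theorems 15.0.1 and 17.0.1]{MT}. \qed

\end{document}
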